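\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\W}{\operatorname{W}}

\title{A short disproof of the uniform witness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \((d+1)\)-uniform family on \([n]\) is an \(s\)-witness family if each member has an \(s\)-subset that is not its intersection with any member. Extending the Erd\H{o}s--Ko--Rado theorem, Chao, Xu, Yip and Zhang conjectured that such a family has at most \(\binom{n-1}{d}\) members when \(n\ge2(d+1)\). Xu recently refuted this for all \(\left\lceil\frac{d+2}{2}\right\rceil\le s\le d-1\), with an example of size \(\binom{n-1}{d}+\binom{n-2(d+1-s)-2}{2s-d-2}\).

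We give a short proof of Xu's theorem. We describe the example in one line and choose all its witnesses by a single rule, which replaces both the reduction lemma and the five-case verification of the original proof. A variant of the argument multiplies the excess over \(\binom{n-1}{d}\) asymptotically by \(\binom{2r-2}{r}^2\), where \(r=d+1-s\).
\end{abstract}

\section{Introduction}

Many problems in extremal set theory ask whether a star, the family of all \(k\)-sets through one point, is the largest family with a given property. The model result is the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}: if \(n\ge2k\), then no intersecting family in \(\binom{[n]}{k}\) is larger than a star.

VC-dimension suggests a way to weaken the hypothesis. A family \(\cF\) \emph{shatters} a set \(S\) if each subset of \(S\) equals \(F\cap S\) for some \(F\in\cF\), and its \emph{VC-dimension} is the maximum size of a set that it shatters. For arbitrary families of VC-dimension at most \(d\), the extremal problem is solved by the Sauer--Shelah theorem~\cite{Sauer,Shelah,VC}. Now let \(\cF\subseteq\binom{[n]}{d+1}\), and call \(B\subseteq F\) a \emph{witness} for \(F\in\cF\) if no \(F'\in\cF\) satisfies \(F\cap F'=B\). Then \(\cF\) has VC-dimension at most \(d\) exactly when each member has a witness, and it is intersecting exactly when the empty set is a witness for each member.

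Frankl and Pach~\cite{FP} showed that such a family of VC-dimension at most \(d\) has at most \(\binom{n}{d}\) members. They and Erd\H{o}s~\cite{Erdos} expected the star to be optimal for large \(n\), but Ahlswede and Khachatrian~\cite{AK} found an example with \(\binom{n-1}{d}+\binom{n-4}{d-2}\) members. Further examples of this size are due to Mubayi and Zhao~\cite{MZ}, and larger ones for \(d\ge3\) to Tran and Xu~\cite{TX} and to Zhao and Ge~\cite{ZG}. In the other direction, the improvements in~\cite{MZ,GXYZZ,CXYZ} were followed by the upper bound \(\binom{n-1}{d}+O_d(n^{d-2})\) of Yang and Yu~\cite{YY}.

Chao, Xu, Yip and Zhang~\cite{CXYZ} suggested that the star becomes optimal again once the size of the witnesses is prescribed. Call \(\cF\subseteq\binom{[n]}{d+1}\) an \emph{\(s\)-witness family} if each member has a witness of size \(s\), and let \(\W_{d,s}(n)\) be the largest size of such a family.

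\begin{conj}[Uniform witness conjecture~\cite{CXYZ}]\label{conj:witness}
We have \(\W_{d,s}(n)\le\binom{n-1}{d}\) whenever \(0\le s\le d\) and \(n\ge2(d+1)\).
\end{conj}

For \(s=0\) this is the Erd\H{o}s--Ko--Rado bound. It was proved in~\cite{CXYZ} for \(s=d\), and for \(s=1\) with \(n\) large. Chao, Zixuan Xu and Zakharov~\cite{CXZ} settled all \(s\le\frac d2\) for large \(n\), and for \(\frac d2<s\le d-1\) they found examples other than stars that meet the bound. Zixiang Xu~\cite{Xu} then showed that the bound can be exceeded.

\begin{theorem}[Xu~\cite{Xu}]\label{thm:main}
For all integers \(d\ge4\), \(\left\lceil\frac{d+2}{2}\right\rceil\le s\le d-1\) and \(n\ge2(d+1)\),
\[
\W_{d,s}(n)\ge\binom{n-1}{d}+\binom{n-2(d+1-s)-2}{2s-d-2}.
\]
\end{theorem}

The proof in~\cite{Xu} encodes a family by its intersections with a small core. A lemma reduces the witness property to a condition on these intersections and their sizes, and the condition is then checked in five cases.

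We give a direct proof that needs no such reduction. The family is the one from~\cite{Xu}; what is new is its description and the choice of witnesses. We write it as the union of the supersets of \(X\), the supersets of \(Y\), and part of a star, for two disjoint sets \(X\) and \(Y\). Every witness is then obtained in the same way, by deleting the first point in \(X\), the first point in \(Y\), and enough further points outside \(Y\). Deleting two points to exclude two parts of the family already occurs in the last of Xu's five cases. Our description makes this one device work for all members. It also leads to a better lower bound for \(s\le d-2\), given separately in Section~\ref{sec:remarks}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let \(r=d+1-s\), so that the hypothesis on \(s\) reads \(2\le r\le\frac d2\). Take disjoint \((r+1)\)-sets \(X,Y\subseteq[n]\) with \(\min X=1\) and \(\min Y=2\), and write \(T=Y\setminus\{2\}\). Define
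\[
\cF=\bigg\{F\in\binom{[n]}{d+1}:\ X\subseteq F,\ \text{ or }\ Y\subseteq F,\ \text{ or }\ \big(1\in F\text{ and }T\not\subseteq F\big)\bigg\}.
\]

\begin{claim}\label{claim:count}
\(|\cF|=\binom{n-1}{d}+\binom{n-2r-2}{d-2r}\).
\end{claim}

\begin{poc}
Among the \((d+1)\)-sets not containing \(T\), the family \(\cF\) agrees with the star at \(1\). Among those containing \(T\), it consists of the sets containing \(2\), which by symmetry are as many as those containing \(1\), together with the sets containing \(X\) but not \(2\). These last sets have \(2r+1\) prescribed points and one forbidden point, so there are \(\binom{n-2r-2}{d-2r}\) of them.
\end{poc}

\begin{claim}\label{claim:witness}
Every \(F\in\cF\) has a witness of size \(s\).
\end{claim}

\begin{poc}
Choose an \(r\)-set \(R\subseteq F\) that contains \(\min(F\cap X)\) and \(\min(F\cap Y)\), each when it exists, and no other point of \(Y\). This is possible because \(r\ge2\) and \(|F\setminus Y|\ge d-r\ge r\). Suppose that the \(s\)-set \(F\setminus R\) equals \(F\cap F'\) for some \(F'\in\cF\). Then \(F\setminus F'=R\), and so \(|F'\setminus F|=r\).

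If \(F\) meets \(X\), then \(F'\) misses \(\min(F\cap X)\); if not, then \(|F'\cap X|\le|F'\setminus F|<|X|\). Thus \(X\not\subseteq F'\), and likewise \(Y\not\subseteq F'\). By the definition of \(\cF\), we must have \(1\in F'\) and \(T\not\subseteq F'\). Then \(1\notin F\), since otherwise \(1=\min(F\cap X)\in R\). But a member of \(\cF\) avoiding \(1\) contains \(Y\). Hence \(R\cap Y=\{2\}\) and \(T\subseteq F\setminus R\subseteq F'\), a contradiction.
\end{poc}

Since \(d-2r=2s-d-2\), Claims~\ref{claim:count} and~\ref{claim:witness} give Theorem~\ref{thm:main}.\qed

\section{Some remarks}\label{sec:remarks}

The proof rests on the fact that a set which loses \(r\) points gains only \(r\) new ones. The same fact allows us to replace the condition ``contains a given \(r\)-set'' by the weaker condition ``has at least \(r\) points in a given \((2r-2)\)-set''. The resulting family contains one of the threshold families of Chao, Xu and Zakharov~\cite[Section~3.1]{CXZ}. As in~\cite{AK,MZ,ZG}, the gain over the star comes from the \(d\)-sets that can be extended by either of two special points.

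\begin{prop}\label{prop:better}
Let \(d,s,n\) be as in Theorem~\ref{thm:main} and let \(r=d+1-s\). Then
\[
\W_{d,s}(n)\ge\binom{n-1}{d}+\binom{2r-2}{r}^{2}\binom{n-4r+2}{d-2r}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:better}]
Fix disjoint \((2r-2)\)-subsets \(P,Q\) of \(V=[n]\setminus\{1,2\}\). For \(Z\in\{P,Q\}\), call \(A\in\binom Vd\) \emph{\(Z\)-heavy} if \(|A\cap Z|\ge r\). Let \(\cG\) consist of
\begin{itemize}
\item all \((d+1)\)-sets containing both \(1\) and \(2\);
\item the sets \(\{2\}\cup A\), where \(A\in\binom Vd\) is \(P\)-heavy;
\item the sets \(\{1\}\cup A\), where \(A\in\binom Vd\) is \(Q\)-heavy or is not \(P\)-heavy.
\end{itemize}
Each \(A\in\binom Vd\) is used at least once, and it is used twice if it has exactly \(r\) points in each of \(P\) and \(Q\). As \(\binom{n-2}{d-1}+\binom{n-2}{d}=\binom{n-1}{d}\), the size of \(\cG\) is at least the stated bound.

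For each \(F\in\cG\) we need an \(r\)-set \(R\subseteq F\) that is not of the form \(F\setminus F'\) with \(F'\in\cG\). If \(1,2\in F\), then any \(R\supseteq\{1,2\}\) works, since all members of \(\cG\) meet \(\{1,2\}\). Otherwise \(F=\{i\}\cup A\) with \(i\in\{1,2\}\) and \(A\in\binom Vd\), and we take \(R=\{i\}\cup D\) for an \((r-1)\)-set \(D\subseteq A\) specified below. If \(F\setminus F'=R\) with \(F'\in\cG\), then \(F'=\{3-i\}\cup A'\) for some \(A'\in\binom Vd\) with \(A\setminus A'=D\). For \(Z\in\{P,Q\}\),
\begin{equation}\label{eq:light}
\text{if \(D\supseteq A\cap Z\) or \(D\subseteq Z\), then \(A'\) is not \(Z\)-heavy.}
\end{equation}
Indeed, \(A'\cap Z\) lies in \(A'\setminus A\) or in \(Z\setminus D\), respectively, and the containing set has size \(r-1\).

For \(i=1\), choose \(D\) with as many points in \(P\) as possible. By~\eqref{eq:light}, \(A'\) is not \(P\)-heavy, so \(\{2\}\cup A'\notin\cG\). For \(i=2\), set aside \(r\) points of \(A\cap P\), and choose \(D\) from the other \(d-r\ge r\) points of \(A\), with as many points in \(Q\) as possible. Then \(A'\) is \(P\)-heavy, and by~\eqref{eq:light} it is not \(Q\)-heavy, so \(\{1\}\cup A'\notin\cG\). In both cases no such \(F'\) exists.
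\end{proof}

For \(r=2\) the two bounds coincide. For fixed \(d\) and \(r\ge3\), the ratio of the excess in Proposition~\ref{prop:better} to that in Theorem~\ref{thm:main} tends to \(\binom{2r-2}{r}^2\ge16\) as \(n\to\infty\). For example, \(\W_{6,4}(n)\ge\binom{n-1}{6}+16\) for \(n\ge14\), whereas Theorem~\ref{thm:main} gives an excess of \(1\).

Both excesses have order \(n^{2s-d-2}\), and both need \(d\ge2r\). Our arguments therefore do not answer the two questions raised in~\cite{Xu}: whether this order is best possible, and whether Conjecture~\ref{conj:witness} holds for \(s=\frac{d+1}{2}\) and large \(n\).

\end{document}
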